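\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\BK}{\text{Berge-}K_\ell}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}

\title{A Short Proof of the Saturation Asymptotics\\ for Berge Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-uniform hypergraph is Berge-$K_\ell$-saturated if it is maximal on its
vertex set subject to having no Berge copy of $K_\ell$. English, Kritschgau,
Nahvi and Sprangel proved that for all $k,\ell\geq 3$, the minimum size of such
a hypergraph on $n$ vertices is asymptotic to $\frac{\ell-2}{k-1}n$. We give a
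short, self-contained proof of the sharper estimate
\[
\sat_k(n,\BK)=\frac{\ell-2}{k-1}n+O(1).
\]
The lower bound comes from a greedy selection of at most $k-1$ vertices, and the
upper bound from one construction that serves for all $k$ and $\ell$.
\end{abstract}

\section{Introduction}

Saturation problems ask how sparse a hypergraph can be when no edge can be added
to it without producing a forbidden configuration. Erd\H{o}s, Hajnal and
Moon~\cite{EHM} answered this question for cliques in graphs, and
Bollob\'as~\cite{B} did so for cliques in uniform hypergraphs. The
survey~\cite{CFFS} describes many later developments.

Our forbidden configurations are Berge copies of a graph $F$, in the sense of
Gerbner and Palmer~\cite{GP}. A hypergraph $\mH$ contains a \textbf{Berge-$F$} if
$F$ can be placed on vertices of $\mH$ so that its edges are contained in
pairwise distinct edges of $\mH$. A $k$-uniform hypergraph is
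\textbf{Berge-$F$-saturated} if it contains no Berge-$F$, while the addition of
any missing $k$-set as an edge produces one. The minimum size of such a
hypergraph on $n$ vertices is the \textbf{saturation number}
$\sat_k(n,\text{Berge-}F)$.

English, Gordon, Graber, Methuku and Sullivan~\cite{EGGMS} began the study of
this function, and showed among other things that
$\sat_k(n,\text{Berge-}K_3)=\lceil\frac{n-1}{k-1}\rceil$ for $k\geq 3$ and
$n\geq k+1$. They conjectured that it is $O(n)$ for every $F$, which
Xie~\cite{X} recently proved after partial results in~\cite{EGMT,GPTV,EKNS}. For
cliques, the leading constant was found by English, Kritschgau, Nahvi and
Sprangel.

\begin{theorem}[\cite{EKNS}]\label{theorem asymptotic}
If $k,\ell\geq 3$ are fixed, then $\sat_k(n,\BK)\sim\frac{\ell-2}{k-1}n$ as
$n\to\infty$.
\end{theorem}

Since then, the case $(k,\ell)=(3,4)$ has been solved exactly:
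$\sat_3(n,\text{Berge-}K_4)=n$ was proved for $n\geq 96$ by Chen, He and
Xie~\cite{CHX}, and for all $n\geq 7$ by Cao, Lai and Wang~\cite{CLW}. For
general $k$ and $\ell$, the only proof of Theorem~\ref{theorem asymptotic} known
to us is the original one. We give a simpler proof, which also reduces the error
term from $o(n)$ to a constant.

\begin{theorem}\label{theorem main}
For $k,\ell\geq 3$ and $n\geq 2k^2+\ell$,
\[
\frac{\ell-2}{k-1}n-2(k-1)(\ell-2)^2
\;\leq\;\sat_k(n,\BK)\;\leq\;
\frac{\ell-2}{k-1}n+\binom{\ell-1}{2}.
\]
\end{theorem}

Theorem~\ref{theorem asymptotic} is an immediate consequence. None of the results
cited above is used in the proof, but several ideas come from earlier work.

Our lower bound shares its goal with that of~\cite{EKNS}: a small set $X$ such
that the vertices of low degree lie in $\ell-2$ edges meeting $X$. There, $X$
consists of the vertices of degree at least $\log^2 n$, and the exceptional
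vertices are controlled by a double count of non-edges and paths. We instead let
$X$ be the union of at most $k-1$ neighborhoods of bounded size, and there are
no exceptions outside $X$. Growing a bounded set to which the other vertices must
attach is a strategy used for graphs by Day~\cite{D}. For $(k,\ell)=(3,4)$,
arguments with the neighborhood of two vertices of low degree appear
in~\cite{CHX,CLW}.

For the upper bound, we take from~\cite{EKNS} the plan of joining blocks of $k-1$
vertices to each of $\ell-2$ central vertices, and of excluding a Berge-$K_\ell$
by counting edges. Most of the work in~\cite{EKNS} goes into an auxiliary
hypergraph that contains the central vertices, built in one way for $\ell=4$ and
in another for $\ell\geq 5$. A further family of smaller blocks deals with
divisibility, and $\ell=3$ is quoted from~\cite{EGGMS}. Our new idea is to let a
few pairs of blocks overlap. This absorbs the remainder modulo $k-1$, and one
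overlapping pair also does the job of the auxiliary hypergraph, for every
$\ell$. The verification then needs just one reassignment of edges, of the kind
used in Case~1.5 of~\cite[Lemma~3.6]{EKNS}.

\subsection{Definitions and organization}

Throughout, $r:=\ell-2$, and we write $uv$ for the pair $\{u,v\}$. A
Berge-$K_\ell$ is specified by $\ell$ \textbf{core vertices} and an assignment of
distinct edges to their $\binom{\ell}{2}$ pairs, each pair being contained in its
edge. We say that the edge \textbf{represents} the pair. The \textbf{degree}
$d(v)$ is the number of edges containing $v$, and $N[v]$ consists of $v$ and all
vertices that share an edge with $v$.

The two inequalities of Theorem~\ref{theorem main} are proved in
Sections~\ref{section lower} and~\ref{section upper}. Section~\ref{section
conclusion} compares the construction with the known exact values.

\section{Lower bound for Berge-\texorpdfstring{$K_\ell$}{Kl} saturation}
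\label{section lower}

The lower bound needs no assumption on $n$, and it also covers graphs.

\begin{theorem}\label{theorem lower}
For $k\geq 2$ and $\ell\geq 3$, every Berge-$K_\ell$-saturated $k$-uniform
hypergraph $\mH$ on $n$ vertices has at least $\frac{r}{k-1}n-2(k-1)r^2$ edges.
\end{theorem}

\begin{proof}
Start with $X=\emptyset$. As long as some vertex $v\notin X$ has $d(v)<2r$ and
lies in fewer than $r$ edges meeting $X$, select such a vertex and add $N[v]$
to $X$.

We claim that at most $k-1$ vertices are selected. Otherwise, let
$v_1,\dots,v_k$ be the first $k$ of them. The set $e=\{v_1,\dots,v_k\}$ is not an
edge, because $v_2\notin N[v_1]$. Hence $\mH+e$ contains a Berge-$K_\ell$ in
which $e$ represents some pair $v_iv_j$ with $i<j$. The other $r$ core vertices
belong to $N[v_i]$, so they were already in $X$ when $v_j$ was selected. They are
joined to $v_j$ by $r$ distinct edges of $\mH$, contrary to the choice of $v_j$.
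This proves the claim. Each selection adds at most $1+(2r-1)(k-1)\leq 2r(k-1)$
vertices, so the final set satisfies $|X|\leq 2r(k-1)^2$.

Now let every edge not contained in $X$ divide one unit of weight equally among
its vertices outside $X$, and consider a vertex $v\notin X$. If $d(v)\geq 2r$,
then $v$ receives at least $\frac{2r}{k}\geq\frac{r}{k-1}$. If $d(v)<2r$, then,
since the selection has stopped, $v$ lies in at least $r$ edges meeting $X$, and
each of them gives it at least $\frac{1}{k-1}$. Therefore
\[
|E(\mH)|\geq\frac{r}{k-1}\,(n-|X|)\geq\frac{r}{k-1}n-2(k-1)r^2.\qedhere
\]
\end{proof}

\section{Upper bound}\label{section upper}

In this section we fix $k,\ell\geq 3$ and $n\geq 2k^2+\ell$. We describe a
hypergraph on $n$ vertices and then check that it is saturated.

\subsection{A construction with overlapping blocks}

\begin{construction}\label{construction}
Write $n-r=m(k-1)-t$ with integers $m$ and $1\leq t\leq k-1$. The bound on $n$
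gives $m\geq 2t$. Let $C$ be a set of $r$ vertices. Cover the other $n-r$
vertices by $(k-1)$-sets $A_1,\dots,A_m$, called \textbf{blocks}, that avoid $C$
and are pairwise disjoint, except that $A_{2i-1}$ and $A_{2i}$ share exactly one
vertex for $1\leq i\leq t$. Let $y$ be the common vertex of $A_1$ and $A_2$, and
put $B=A_1\setminus\{y\}$. The $k$-uniform hypergraph $\mS$ has the edges
\[
A_i\cup\{c\}\quad(1\leq i\leq m,\ c\in C)
\qquad\text{and}\qquad
B\cup\{c,c'\}\quad(c,c'\in C,\ c\neq c').
\]
\end{construction}

As $k\geq 3$, the blocks are distinct and $B$ is nonempty. So the listed edges
are distinct, which gives the following.

\begin{observation}\label{observation}
If $u\in A$ and $v\in A'$, where $u\neq v$ and $A,A'$ are different blocks, then
\[
cc'\mapsto B\cup\{c,c'\},\qquad
uc\mapsto A\cup\{c\},\qquad
vc\mapsto A'\cup\{c\}
\qquad(c,c'\in C,\ c\neq c')
\]
represents all pairs in $C\cup\{u,v\}$ except $uv$ by distinct edges of $\mS$.
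\end{observation}

\subsection{Saturation of the construction}

\begin{lemma}\label{lemma saturated}
Construction~\ref{construction} yields a Berge-$K_\ell$-saturated hypergraph.
\end{lemma}

\begin{proof}
Suppose that $\mS$ contains a Berge-$K_\ell$. Since $|C|<\ell$, some core vertex
$u$ lies in a block. Let $U$ be the union of this block and the block overlapping
it, if there is one. All remaining blocks are disjoint from $U$. Every edge
through $u$ is contained in $C\cup U$, so the whole core is too. But only the
$\binom r2$ edges $B\cup\{c,c'\}$ and at most $2r$ edges $A_i\cup\{c\}$ can have
two or more vertices in $C\cup U$. This is a contradiction, as
$\binom r2+2r=\binom{\ell}{2}-1$.

Next, let $e$ be a $k$-set that is not an edge. We find a Berge-$K_\ell$ in
$\mS+e$.

\textbf{Case 1:} $|e\cap C|\leq 1$. Choose $u\in e\setminus C$ and a block $A$
containing $u$. If $e\setminus C\subseteq A$, then $e=A\cup\{c\}$ for some
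$c\in C$, and $e$ is an edge. So there is a vertex $v\in e\setminus C$ outside
$A$, and it lies in a block $A'\neq A$. Use Observation~\ref{observation}, and
let $e$ represent $uv$.

\textbf{Case 2:} $e$ contains distinct vertices $c,c'\in C$. Choose $x\in B$, and
apply Observation~\ref{observation} to $x\in A_1$ and $y\in A_2$. In that
assignment, $B\cup\{c,c'\}$ represents $cc'$ and $A_1\cup\{c\}$ represents $xc$.
Replace these two choices by
\[
cc'\mapsto e,\qquad xc\mapsto B\cup\{c,c'\},\qquad xy\mapsto A_1\cup\{c\}.
\]
Since $x\in B$ and $x,y\in A_1$, all pairs in $C\cup\{x,y\}$ are now represented
by distinct edges.
\end{proof}

Counting the edges of $\mS$ finishes the proof of Theorem~\ref{theorem main}.

\begin{theorem}\label{theorem upper}
For $k,\ell\geq 3$ and $n\geq 2k^2+\ell$, we have
$\sat_k(n,\BK)\leq\frac{r}{k-1}n+\binom{\ell-1}{2}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma saturated} and the inequality $m\leq\frac{n}{k-1}+1$,
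\[
\sat_k(n,\BK)\leq|E(\mS)|=rm+\binom r2
\leq\frac{r}{k-1}n+\binom{r+1}{2}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{section conclusion}

The number of blocks in Construction~\ref{construction} is
$m=\lfloor\frac{n-r}{k-1}\rfloor+1$, so we can compare $\mS$ with the exact
results of~\cite{EGGMS,CHX,CLW}.

\begin{remark}
For $\ell=3$, the hypergraph $\mS$ has $\lfloor\frac{n-1}{k-1}\rfloor+1$ edges,
which is optimal unless $k-1$ divides $n-1$. For $(k,\ell)=(3,4)$, it has
$2\lfloor n/2\rfloor+1$ edges, which is optimal unless $n$ is even. In both
exceptional cases it has one edge more than the minimum.
\end{remark}

In general, Theorem~\ref{theorem main} leaves only a bounded term undetermined.
In the two solved cases, this term depends only on the residue of $n$ modulo
$k-1$ once $n$ is large.

\begin{problem}
For fixed $k,\ell\geq 3$, is $\sat_k(n,\BK)-\frac{\ell-2}{k-1}n$ eventually
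periodic in $n$ with period $k-1$? If so, what are its values?
\end{problem}

\end{document}
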